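\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Approximate symmetry reduction approach: convergence and divergence of infinite series solutions to the KdV-Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence problem for the perturbation series of the KdV-Burgers equation $u_t+6uu_x+\mu u_{xxx}+\nu u_{xx}=0$ is studied for arbitrary analytic zero-order solutions, with or without symmetry. For weak dissipation, the series converges locally if and only if its freely chosen integration data do. For weak dispersion, the series $\sum\mu^ku_k$ diverges for every choice of integration data whenever $u_{0,xx}\not\equiv0$. The rate of divergence is found exactly: the local radius of convergence of $\sum u_k\zeta^k/k!$ is $\min\{|\nu|d,R_c\}$, where $d$ is the distance to the nearest complex pole of $u_0$ and $R_c$ is the same radius for the data. In particular, the Kummer, Airy and hyperbolic tangent series reduction solutions with non-affine leading term diverge at least factorially on every real interval, however their integration constants are chosen.
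\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear wave equations differ from a solvable equation by a small term. Such a term usually destroys part of the symmetry group, and approximate symmetry methods were designed to recover it. Baikov, Gazizov and Ibragimov \cite{BGI} expand the group generators in the small parameter. Fushchich and Shtelen \cite{FS} expand the solution and use the exact symmetries of the system for its coefficients.

The formal side of the second method is now well understood. Infinite-order reductions and their homotopy versions are treated in Refs. \cite{ZhangChen,Zhang}. The two methods were related at first order by Druzhkov and Cheviakov \cite{DC} and at all orders by Shevyakov \cite{Shevyakov}. Secular growth of low-order terms is examined in Refs. \cite{TPC,Shevyakov}.

The Korteweg-de Vries-Burgers (KdV-Burgers) equation
\begin{equation}\label{kdvb}
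u_t+6uu_x+\mu u_{xxx}+\nu u_{xx}=0
\end{equation}
is the basic model for waves subject to both dispersion and dissipation \cite{Johnson,BS}. Jiao, Yao, Zhang and Lou \cite{JYZL} applied the Fushchich-Shtelen method to it and obtained infinite series reduction solutions. Their leading terms are Painlev\'e or elliptic functions for small $\nu$, and Kummer, Airy or hyperbolic tangent functions for small $\mu$. The convergence of these series was left open. Since new integration constants enter at every order, one has to decide whether \textit{any} choice of them gives a convergent series.

Several lines of work bear on this question. Factorial upper bounds are known for wide classes of singularly perturbed equations \cite{CRSS,LM}, but an upper bound does not exclude convergence. Formal exponential asymptotics \cite{Dingle,CM} predicts factorial growth governed by the complex singularities of the leading term, and it has been applied to the Burgers and fifth-order KdV equations \cite{VLKTM,LCN}. Rigorous relations between late terms and Stokes constants are available for ordinary differential equations, see for instance Refs. \cite{Kristiansen,BGLP}. For evolution equations, divergence of the Taylor series in time has been proved for special classes of initial data \cite{JPS,Garay}. We know of no earlier proof of divergence, or determination of its rate, that covers all weak dispersion series of Eq. (\ref{kdvb}) with non-affine leading term.

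Section II gives a convergence criterion for weak dissipation, which is a result of Cauchy-Kovalevskaya type. Section III contains the main result, Eq. (\ref{main}), which gives the exact factorial growth rate for weak dispersion. Neither result assumes any symmetry, and each is then applied to the reductions of Ref. \cite{JYZL}. Section IV summarizes the results and their limits.

\section{Convergence of series solutions to weak dissipation KdV-Burgers equation}

Let $\mu\neq0$ be fixed. The series $u=\sum_{k\geq0}\nu^ku_k$ satisfies Eq. (\ref{kdvb}) order by order when
\begin{equation}\label{sys1}
u_{k,t}+6\sum_{i=0}^ku_{k-i}u_{i,x}+\mu u_{k,xxx}+u_{k-1,xx}=0,\quad(k=0,\ 1,\ \cdots)
\end{equation}
with $u_{-1}=0$. Throughout the paper $x$ and $t$ are complex. A \textit{series solution} near a point $(x_1,t_1)$ is one whose coefficients are holomorphic in a common neighborhood of that point. It is \textit{convergent} there if $|u_k|\leq C^{k+1}$ for all $k$ on some neighborhood. The letter $C$ denotes positive constants, independent of $k$, which may change from line to line.

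The integration data will be given on a holomorphic curve $x=X(t)$ with $X(t_1)=x_1$. In terms of $y=x-X(t)$, $\theta=t-t_1$ and $b=X'(t)$, Eq. (\ref{kdvb}) reads
\begin{equation}\label{flux}
u_\theta+q_y=0,\qquad q=\mu u_{yy}+\nu u_y+3u^2-bu.
\end{equation}

We use weighted norms of a kind familiar from the Cauchy-Kovalevskaya theory and its Gevrey versions \cite{Nagumo,Miyake}. For $\rho,\kappa>0$ and $f=\sum f_{jl}y^j\theta^l$, put
\begin{equation}
\|f\|_k=\sum_{j,l\geq0}|f_{jl}|\,\frac{j!\,l!\,\kappa^l\rho^{j+l+k}}{(j+l+k)!},\quad(k=0,\ 1,\ \cdots).
\end{equation}
Let $\mathcal B_k$ be the Banach space on which this norm is finite, and let $If=\int_0^yf\,{\rm d}y$. Comparison of coefficients gives
\begin{equation}\label{n1}
\|If\|_k=\|f\|_{k+1}\leq\frac{\rho}{k+1}\|f\|_k,\qquad
\|f_y\|_{k+1}\leq\|f\|_k,\qquad\kappa\|f_\theta\|_{k+1}\leq\|f\|_k.
\end{equation}
The inequality $\binom{j}{j'}\binom{l}{l'}\binom{i+k}{i}\leq\binom{j+l+i+k}{j'+l'+i}$ gives
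\begin{equation}\label{n2}
\|fg\|_{i+k}\leq\binom{i+k}{i}^{-1}\|f\|_i\|g\|_k,
\end{equation}
so $\mathcal B_0$ is a Banach algebra. From the multinomial theorem we have
\begin{equation}\label{n3}
|f(y,\theta)|\leq\frac{k!\,\|f\|_k}{(\rho-|y|-|\theta|/\kappa)^k},\qquad
\|f\|_k\leq\frac{\rho^k}{k!}\sum_{j,l}|f_{jl}|\rho^j(\kappa\rho)^l,
\end{equation}
where the first bound holds for $|y|+|\theta|/\kappa<\rho$. By the second, a function holomorphic near $\{|y|\leq\rho,\ \theta=0\}$ lies in every $\mathcal B_k$ once $\kappa$ is small.

Suppose that a linear operator $T$ satisfies
\begin{equation}\label{volterra}
\|Tf\|_k\leq C\|f\|_{k+1},\quad(k=0,\ 1,\ \cdots).
\end{equation}
Then $\|T^nf\|_k\leq(C\rho)^n\|f\|_k/n!$, and $1+T$ is invertible on every $\mathcal B_k$. The operators $T$ used below also raise the order of vanishing in $y$, so that $1+T$ is injective on formal power series.

Now let $u_0$ be holomorphic near $\{|y|\leq\rho,\ \theta=0\}$. Assume that the three series $u$, $u_y$ and $u_{yy}$, restricted to $y=0$, are convergent at $\theta=0$. Let $F$ be the Taylor polynomial of $u$ of degree two in $y$. For small $\kappa$, it is a holomorphic function of small $\nu$ with values in $\mathcal B_0$. Three integrations of Eq. (\ref{flux}) yield
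\begin{equation}\label{int1}
u-F+\mu^{-1}\Pi\left[I^3u_\theta+I^2(3u^2-bu)+\nu Iu\right]=0,
\end{equation}
where $\Pi$ deletes the terms of degree less than three in $y$.

By Eqs. (\ref{n1}) and (\ref{n2}), the left side is a holomorphic $\mathcal B_0$-valued function of $u\in\mathcal B_0$ and small $\nu$. It vanishes at $(u_0,0)$. Its derivative in $u$ at that point is $1+T$, where
\begin{displaymath}
Tf=\mu^{-1}\Pi\left[I^3f_\theta+I^2\big((6u_0-b)f\big)\right]
\end{displaymath}
satisfies Eq. (\ref{volterra}). The analytic implicit function theorem gives a solution holomorphic in $\nu$ with values in $\mathcal B_0$. Its Taylor coefficients are the $u_k$, because $1+T$ is injective. By Eq. (\ref{n3}), the series is convergent on $|y|+|\theta|/\kappa<\rho$.

Conversely, convergence of the series at a point implies convergence of its data there, by Cauchy's estimates. The argument can therefore be repeated along a chain of discs, and we reach the following criterion.

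\textit{A weak dissipation series solution is convergent at $(x_1,t_1)$ if and only if its data $u$, $u_x$, $u_{xx}$ on the curve $x=X(t)$ are convergent at $t_1$. In that case it is convergent at every point $(x,t_1)$ reached by analytic continuation of $u_0$ along a path in the $x$-plane, and its sum solves Eq. (\ref{kdvb}) exactly.}

\subsection{Series reduction of the Painlev\'e II solutions}

The first reduction in Ref. \cite{JYZL} is
\begin{equation}
u=\frac a2+\sum_{k=0}^\infty\nu^k(3t+t_0)^{\frac{k-2}{3}}P_k(\xi),\qquad
\xi=\frac{x-3at+x_0-3at_0}{(3t+t_0)^{1/3}},
\end{equation}
where $a$, $x_0$, $t_0$ are constants, $P_{-1}=0$ and
\begin{equation}
\mu P_{k,\xi\xi\xi}+6\sum_{i=0}^kP_{k-i}P_{i,\xi}-\xi P_{k,\xi}+(k-2)P_k+P_{k-1,\xi\xi}=0.
\end{equation}
Let $P_0$ be holomorphic in a simply connected domain containing $\xi_1$, and take $\xi=\xi_1$ as the data curve. The criterion becomes
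\begin{equation}\label{crit1}
|P_k(\xi_1)|+|P_{k,\xi}(\xi_1)|+|P_{k,\xi\xi}(\xi_1)|\leq C^{k+1}.
\end{equation}
Under this condition, the series converges uniformly on each compact subset of the domain when $|\nu(3t+t_0)^{1/3}|$ is small enough. This holds in particular when the three constants are set to zero for all $k\geq1$.

\subsection{Series reduction of the Painlev\'e I and elliptic function solutions}

The second reduction is $u=at+x_0/6+\sum_k\nu^kP_k(\xi)$, with $\xi=-x+3at^2+x_0t$ and
\begin{equation}\label{red2}
\mu P_{k,\xi\xi}+3\sum_{i=0}^kP_{k-i}P_i-P_{k-1,\xi}-a\delta_{k,0}\xi+A_k=0.
\end{equation}
This equation allows $P_{k,\xi\xi}(\xi_1)$ to be replaced by the constant $A_k$ in Eq. (\ref{crit1}). The series thus converges on compact subsets, for small $|\nu|$, if and only if $P_k(\xi_1)$, $P_{k,\xi}(\xi_1)$ and $A_k$ grow at most geometrically.

\section{Divergence of series solutions to weak dispersion KdV-Burgers equation}

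Let $\nu\neq0$ be fixed, and let $u=\sum_{k\geq0}\mu^ku_k$ be a series solution near $(x_1,t_1)$, so that
\begin{equation}\label{sys2}
u_{k,t}+6\sum_{i=0}^ku_{k-i}u_{i,x}+\nu u_{k,xx}+u_{k-1,xxx}=0,\quad(k=0,\ 1,\ \cdots).
\end{equation}
Expand the flux in Eq. (\ref{flux}) as $q=\sum\mu^kq_k$. The integration data are now
\begin{equation}
\alpha_k(\theta)=u_k|_{y=0},\qquad\beta_k(\theta)=q_k|_{y=0},\quad(k=1,\ 2,\ \cdots).
\end{equation}

The \textit{Borel radius} of a sequence of holomorphic functions $f_k$ at a point is the supremum of those $\rho>0$ for which
\begin{equation}\label{gevrey}
|f_k|\leq C\,k!\,\rho^{-k},\quad(k=0,\ 1,\ \cdots)
\end{equation}
on some neighborhood of the point. It is zero if there is no such $\rho$. We write $R(x,t)$ for the Borel radius of the $u_k$, and $R_c$ for that of the pairs $(\alpha_k,\beta_k)$ at $\theta=0$. The function $R$ is lower semicontinuous, and it is infinite wherever the series is convergent.

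The bound (\ref{gevrey}) passes to derivatives by Cauchy's estimates, and to products of series because $\sum_ii!(k-i)!\leq3\,k!$. Hence
\begin{equation}\label{trivial}
R(x_1,t_1)\leq R_c.
\end{equation}

The substitution $u=\nu\tilde u$, $t=\tilde t/\nu$, $\mu=\nu\tilde\mu$ replaces $\nu$ by $1$ and divides the Borel radii by $|\nu|$. We therefore take $\nu=1$ until Eq. (\ref{main}).

Subsections A and B locate the poles of $u_0$ and bound $R$ from below. Subsection C shows that $R$ can decrease no faster than the distance travelled in the $x$-plane. Subsections D and E show that $R$ cannot stay away from zero near a pole. These facts are combined in subsection F.

\subsection{Poles of the zero-order solution}

The function $u_0$ solves the Burgers equation. By the Cole-Hopf transformation, $u_0=\varphi_x/(3\varphi)$ near $(x_1,t_1)$, where $\varphi_t+\varphi_{xx}=0$ and $\varphi(x_1,t_1)\neq0$. Since $\partial_x^{2n}\varphi=(-\partial_t)^n\varphi$, the $x$-derivatives of $\varphi$ of orders $2n$ and $2n+1$ at $x_1$ are bounded by $C^{n+1}n!$ for $t$ near $t_1$. Thus $\varphi$ is entire in $x$, with $|\varphi|\leq Ce^{C|x|^2}$, and $u_0(\cdot,t)$ is meromorphic in the whole plane. Let $d(x,t)$ be the distance from $x$ to its nearest pole, that is, to the nearest zero of $\varphi(\cdot,t)$.

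If $\varphi(\cdot,t_1)$ has no zero, it is the exponential of a polynomial of degree at most two, by Hadamard's theorem. Then $u_0(\cdot,t_1)$ is affine. The Burgers equation has a solution affine in $x$ with this initial value, and a holomorphic solution is determined by its initial value. Consequently
\begin{equation}\label{dfinite}
d(x,t)<\infty\quad\mbox{unless}\quad u_{0,xx}\equiv0.
\end{equation}

We also need the fact that every zero $(x_*,t_1)$ of $\varphi$ is a limit of zeros at which $\varphi_x\neq0$. By the Weierstrass preparation theorem, for $t\neq t_1$ close to $t_1$ the nearby zeros lie on locally holomorphic curves $x=x_*(t)$ and tend to $x_*$ as $t\to t_1$. If $\varphi_x$ vanished identically on such a curve, $\varphi$ would have zero Cauchy data on a noncharacteristic curve and would vanish identically. This proves the fact.

\subsection{Lower bound for the Borel radius}

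Take $\rho<d(x_1,t_1)$ and $\kappa$ small. For $k\geq1$, Eq. (\ref{flux}) with the given data is equivalent to
\begin{equation}\label{int2}
(1+T)u_k=\alpha_k+y\beta_k-Iu_{k-1,yy}-3I\sum_{i=1}^{k-1}u_iu_{k-i},
\end{equation}
where $Tf=I^2f_\theta+I\big((6u_0-b)f\big)$ satisfies Eq. (\ref{volterra}). Put $m_k=\|u_k\|_k$. By Eq. (\ref{n1}), $\|Iu_{k-1,yy}\|_k\leq m_{k-1}$, so all $m_k$ are finite by induction.

This has two consequences. First, the data can be any functions holomorphic on a common disc. Second, all $u_k$ are holomorphic on $|y|+|\theta|/\kappa<\rho$. Every series solution therefore continues, as a series solution, along any path in the $x$-plane that avoids the poles of $u_0(\cdot,t_1)$.

Suppose that $0<\rho_c<R_c$, and put $\lambda_0=\max\{1,\rho/\rho_c\}$. For small $\kappa$, Eq. (\ref{n3}) gives $\|\alpha_k+y\beta_k\|_k\leq C\lambda_0^k$. From Eqs. (\ref{n1}), (\ref{n2}) and (\ref{int2}) we get, with a fixed $C\geq1$,
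\begin{equation}\label{mk}
m_k\leq C\lambda_0^k+m_{k-1}+\frac Ck\left[m_k+\sum_{i=1}^{k-1}\binom ki^{-1}m_im_{k-i}\right].
\end{equation}
Choose $\Lambda\geq6C\lambda_0$ so large that $m_k\leq\Lambda^k$ for $1\leq k<6C$. Since $\sum_{i=1}^{k-1}\binom ki^{-1}\leq1$, induction gives
\begin{displaymath}
m_k\leq2\left(C\lambda_0^k+\Lambda^{k-1}+C\Lambda^k/k\right)\leq\Lambda^k,\quad(k\geq6C).
\end{displaymath}
Thus $\gamma=\limsup m_k^{1/k}$ is finite.

To sharpen this, take any $\lambda>\max\{\lambda_0,\gamma/2\}$ and put $n_k=m_k/\lambda^k$. Then $G=\sum_{i\geq1}2^{-i}n_i$ is finite. Since $\binom ki\geq2^i$ for $i\leq k/2$, Eq. (\ref{mk}) implies
\begin{displaymath}
\left(1-\frac Ck\right)n_k\leq C+\left(\frac1\lambda+\frac{2CG}{k}\right)\max_{i<k}n_i.
\end{displaymath}
As $\lambda>1$, the sequence $n_k$ is bounded. Hence $\gamma\leq\max\{\lambda_0,\gamma/2\}$, which means $\gamma\leq\lambda_0$.

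By Eq. (\ref{n3}), $R(x,t_1)\geq(\rho-|x-x_1|)/\lambda_0$ for $|x-x_1|<\rho$. Together with Eq. (\ref{trivial}), this shows that \textit{if $R$ is positive at one point, it stays positive along every pole-free path.} At $x=x_1$ the bound is $\min\{\rho,\rho_c\}$, and we obtain
\begin{equation}\label{lower}
R(x_1,t_1)\geq\min\{d(x_1,t_1),\ R_c\}.
\end{equation}

\subsection{Variation of the Borel radius along a path}

In this subsection $X(t)=x_1$, and $R(x)$ stands for $R(x,t_1)$. With $v_k=u_{k,x}$, Eq. (\ref{flux}) becomes an evolution system in $x$,
\begin{equation}\label{side}
u_{k,x}=v_k,\qquad v_{k,x}=q_{k+1}-v_{k+1}-3\sum_{i=0}^{k+1}u_iu_{k+1-i},\qquad q_{k,x}=-u_{k,\theta}.
\end{equation}
For $f=\sum f_l\theta^l$ put $|f|_\tau=\sum|f_l|\tau^l$. This norm is submultiplicative, and $\partial_\tau|f|_\tau=|f_\theta|_\tau$. As in the abstract Cauchy-Kovalevskaya theorem \cite{Nirenberg}, a $\theta$-derivative will be compensated by letting $\tau$ decrease along the path.

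Assume first that, for some $\rho>0$ and some disc $\Delta=\{|x-x_1|<\delta\}$,
\begin{equation}\label{hyp}
R(x_1)>\rho,\qquad R>\rho/2\ \mbox{ on }\Delta,\qquad\delta<\rho/2.
\end{equation}
Fix a smaller closed concentric disc. By compactness there is $\tau_0>0$ such that the norms $|\cdot|_{2\tau_0}$ of $u_k$, $v_k$ and $q_k$ are at most $Ck!/\rho'^{\,k}$ on it, for some $\rho'>\rho/2$. At $x_1$ the same holds with some $\rho'>\rho$. Let $G$ be the supremum of $\sum_k|u_k|_{\tau_0}(\rho/2)^k/k!$ on this disc, and let $K=\max\{12G,2\delta/\tau_0\}$.

Along a radius, with $\sigma=|x-x_1|$ and a parameter $M\geq1$, define
\begin{displaymath}
\tau=\tau_0-\sigma/K,\qquad\omega_k=\min\left\{(\rho-\sigma)^k,\ M(\rho/2-\sigma)^k\right\},
\end{displaymath}
\begin{displaymath}
E(\sigma)=\sum_{k=0}^\infty\frac{\omega_k}{k!}\left(K|u_k|_\tau+|v_k|_\tau+|q_k|_\tau\right).
\end{displaymath}
The second entry in $\omega_k$ makes this series and its termwise derivative uniformly convergent, so $E$ is Lipschitz. Derivatives in $\sigma$ are understood almost everywhere. The weights satisfy
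\begin{displaymath}
{\rm d}\omega_{k+1}/{\rm d}\sigma\leq-(k+1)\omega_k,\qquad\omega_{i+j}\leq\rho^i\omega_j.
\end{displaymath}
For $i\leq j+1$ we have $\binom{i+j}{i}\geq2^{i-1}$. The quadratic term in Eq. (\ref{side}) therefore contributes to ${\rm d}E/{\rm d}\sigma$ at most
\begin{displaymath}
6\sum_{j\geq0}\ \sum_{i\leq j+1}\frac{\omega_{i+j}}{(i+j)!}|u_i|_\tau|u_{j+1}|_\tau
\leq12G\sum_{j\geq0}\frac{\omega_j}{j!}|u_{j+1}|_\tau.
\end{displaymath}
The linear terms contribute at most
\begin{displaymath}
\sum_k\frac{\omega_k}{k!}\left(K|v_k|_\tau+|q_{k+1}|_\tau+|v_{k+1}|_\tau+|u_{k,\theta}|_\tau\right),
\end{displaymath}
and the decrease of $\omega_k$ and $\tau$ contributes at most
\begin{displaymath}
-\sum_k\frac{\omega_k}{k!}\left(K|u_{k+1}|_\tau+|v_{k+1}|_\tau+|q_{k+1}|_\tau+|u_{k,\theta}|_\tau\right).
\end{displaymath}
Adding the three, we find ${\rm d}E/{\rm d}\sigma\leq KE$. Since $E(0)$ is bounded independently of $M$, we may let $M\to\infty$. This gives $|u_k|_{\tau_0/2}\leq Ck!(\rho-\sigma)^{-k}$ uniformly on all radii. Hence Eq. (\ref{hyp}) implies
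\begin{equation}\label{local}
R(x)\geq\rho-|x-x_1|\quad\mbox{on }\Delta.
\end{equation}

Next let $\Delta$ be any disc about $x_1$ on which $m=\inf_\Delta R>2\delta$. We claim that $R(x)\geq R(x_1)-|x-x_1|$ on $\Delta$. This is clear if $R(x_1)=m$. Otherwise Eq. (\ref{hyp}) holds for every $\rho$ with $m<\rho<\min\{R(x_1),2m\}$, and Eq. (\ref{local}) gives $m\geq\rho-\delta$. If $R(x_1)\geq2m$, the limit $\rho\to2m$ would give $m\leq\delta$, which is false. So $R(x_1)<2m$, and the limit $\rho\to R(x_1)$ in Eq. (\ref{local}) proves the claim.

Finally consider a pole-free path from $x_1$ to $x_2$, with $R(x_1)>0$. By subsection B and lower semicontinuity, $R$ has a positive lower bound near the path. The claim thus applies with one radius $\delta$ at all points of the path. Subdividing the path, we arrive at
\begin{equation}\label{lipschitz}
R(x_2)\geq R(x_1)-(\mbox{length of the path}).
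\end{equation}

\subsection{The inner equation}

At distances of order $\mu$ from a pole, the dominant balance in Eq. (\ref{flux}) is
\begin{equation}\label{inner}
f_{YY}+f_Y+f^2=0,
\end{equation}
where $f=3\mu u$ and $Y$ is a translate of $y/\mu$. The use of an inner equation at a complex singularity follows Kruskal and Segur \cite{KS}. Borel-Laplace analysis of such equations appears in Ref. \cite{PRG}, and a positivity argument for a nonzero Stokes constant in Ref. \cite{GS}.

Suppose that $f$ is a holomorphic solution of Eq. (\ref{inner}) in a half-plane ${\rm Re}\,Y>L>0$, and that
\begin{equation}\label{decay}
f=1/Y+O(|Y|^{-7/4})
\end{equation}
uniformly there. For $p\geq0$ define
\begin{displaymath}
W(p)=1+\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{pY}\left(f-\frac1Y\right){\rm d}Y,\qquad c>L.
\end{displaymath}
This function is continuous, independent of $c$ and of at most exponential growth. Its Laplace transform is $f$, by Cauchy's formula. The choice $c=1/p$ shows that $W=1+O(p^{3/4})$ as $p\to0$. Since the Laplace transform is injective, Eq. (\ref{inner}) gives
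\begin{equation}\label{conv}
p(1-p)W(p)=(W*W)(p)=\int_0^pW(p')W(p-p')\,{\rm d}p',\quad(p\geq0).
\end{equation}

We first reduce to real $W$. Writing $W=W_1+iW_2$ with $W_1$, $W_2$ real, we have
\begin{equation}\label{imag}
p(1-p)W_2=2W_1*W_2.
\end{equation}
For $V=\int_0^pW_2\,{\rm d}p'$, this yields
\begin{displaymath}
pW_2-2V=p^2W_2+2(W_1-1)*W_2=O(p^{5/2}).
\end{displaymath}
Thus $(V/p^2)'=O(p^{-1/2})$, so $V/p^2$ has a limit at $0$. It follows that $W_2=c_1p+o(p)$ for some real $c_1$. The function $e^{-ic_1p}W$ also solves Eq. (\ref{conv}) and equals $1+O(p^{3/4})$, and its imaginary part is $o(p)$. We may therefore assume $W_2=o(p)$.

Put $H=\int_0^p|W_2|\,{\rm d}p'$, which is $o(p^2)$. On any interval $(0,p_1]$ with $p_1<1$, Eq. (\ref{imag}) gives $H'\leq(2/p+Cp^{-1/4})H$. The nonnegative function $Hp^{-2}\exp(-\frac43Cp^{3/4})$ is then nonincreasing and tends to zero at $p=0$. It vanishes identically, and so $W$ is real on $[0,1]$.

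Let $p_0$ be the first zero of $(1-p)W(p)$ in $(0,1]$. Since $W(0)=1$, we have $W>0$ on $[0,p_0)$. At $p_0$ the right side of Eq. (\ref{conv}) is positive and the left side is zero, which is impossible. Hence \textit{Eq. (\ref{inner}) has no solution satisfying Eq. (\ref{decay}) in a right half-plane.}

\subsection{The Borel radius near a pole}

Let $x=X(t)$ be a curve of simple zeros of $\varphi$. In the variables of Eq. (\ref{flux}),
\begin{equation}
u_0=\frac1{3y}+h(y,\theta),
\end{equation}
with $h$ holomorphic at the origin. The meromorphic function $q_0$ is holomorphic there too, because $q_{0,y}=-h_\theta$.

Suppose that a series solution with this leading term satisfies
\begin{equation}\label{absurd}
R\geq2\rho>0\quad\mbox{for}\quad\theta=0,\quad0<|y|<\delta,\quad|\arg y|<\pi.
\end{equation}
We shall construct from it a solution of Eqs. (\ref{inner}) and (\ref{decay}). Below, $\mu$ is small and positive, and all constants are independent of $\mu$.

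\textit{Truncation.} Fix $r\leq\rho/40$ so small that $2r<\delta$ and $h$ is holomorphic near $\{|y|\leq2r,\ \theta=0\}$. Let
\begin{displaymath}
\Gamma=\{r/2\leq|y|\leq2r,\ |\arg y|\leq7\pi/8\}.
\end{displaymath}
Choose $\tau>0$ so that $h$, $q_0$ and $b$ are holomorphic near $\{|y|\leq2r,\ |\theta|\leq9\tau\}$, and so that the norms $|\cdot|_{9\tau}$ of $u_k$, $v_k=u_{k,y}$, $v_{k,y}$ and $q_k$ are at most $Ck!\rho^{-k}$ on $\Gamma$.

Let $N$ be the integer part of $\rho/\mu$. We work in the algebra of polynomials in $\theta$ modulo $\theta^{N+1}$, and replace each function of $\theta$ by its Taylor polynomial of degree $N$. Let $D$ be the $\theta$-derivative of such a polynomial. The norms remain submultiplicative, and $\partial_\tau|f|_\tau=|Df|_\tau$. In this algebra
\begin{equation}\label{ode}
u_y=v,\qquad\mu v_y=q-v-3u^2+bu,\qquad q_y=-Du
\end{equation}
is a finite system of polynomial ordinary differential equations. Its solutions continue along a path for as long as they stay bounded.

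Consider the sums $u^N=\sum_{k\leq N}\mu^ku_k$, and likewise $v^N$ and $q^N$. On $\Gamma$ their $k$th terms are $O(c_k)$, where $c_k=k!/N^k$ is nonincreasing for $k\leq N$. Since $\sum_{k=1}^Nc_k\leq3/N$, the sums differ from $u_0$, $v_0$, $q_0$ by $O(\mu)$.

These sums satisfy the first of Eqs. (\ref{ode}) exactly. In the norm $|\cdot|_{3\tau}$ they satisfy the third up to $O(N3^{-N})$, an error caused by the truncation in $\theta$. The error in the second is
\begin{equation}\label{residual}
\mu^{N+1}v_{N,y}+3\sum_{i,j\leq N<i+j}\mu^{i+j}u_iu_j=O(N^3e^{-N}),
\end{equation}
because $c_ic_j\leq c_ic_{N-i}\leq c_N\leq eNe^{-N}$ for the indices in the sum.

\textit{Solution on $\Gamma$.} Let $(u,v,q)$ now denote the solution of Eqs. (\ref{ode}) that equals $(u^N,v^N,q^N)$ at $y=r$. Each point of $\Gamma$ is joined to $r$ by a path that is straight in the variable $\ln y$ and has length less than $6r$. On this path, with arc length $\sigma$, put
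\begin{displaymath}
E=|u-u^N|+\mu|v-v^N|+\mu|q-q^N|,
\end{displaymath}
where the norms have radius $3\tau-\mu\sigma$. The decrease of the radius cancels the term $\mu|D(u-u^N)|$ in ${\rm d}E/{\rm d}\sigma$. As long as $E\leq1$, we get
\begin{displaymath}
\frac{{\rm d}E}{{\rm d}\sigma}\leq2|v-v^N|+|q-q^N|+CE+CN^3e^{-N}\leq\frac3\mu E+CN^3e^{-N}.
\end{displaymath}
Hence $E\leq CN^3e^{-N+18r/\mu}=O(e^{-\rho/(2\mu)})$ on the whole path. The solution is therefore holomorphic on $\Gamma$, and
\begin{equation}\label{outer}
(u,v,q)=(u_0,v_0,q_0)+O(\mu)\quad\mbox{on }\Gamma\mbox{, in the norm }|\cdot|_{2\tau}.
\end{equation}

\textit{Equations near the pole.} The first correction to $u_0$ contains a logarithm, which we remove with a strained coordinate $s$ in the manner of Lighthill \cite{Lighthill}:
\begin{equation}
y=s-2\mu\ln s,\qquad J=\frac{{\rm d}y}{{\rm d}s}=1-\frac{2\mu}s.
\end{equation}
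From here on $u$, $v$, $q$ are evaluated at $y(s)$, while $u_0$, $q_0$, $h$ are evaluated at $s$. A prime denotes ${\rm d}/{\rm d}s$. Put
\begin{displaymath}
z=s^2(u-u_0),\qquad w=v-u_0'/J,\qquad g=q-q_0,\qquad\eta=\mu\left(s^2w+2z/s\right).
\end{displaymath}
Using $q_0=u_0'+3u_0^2-bu_0$, the first two of Eqs. (\ref{ode}) become
\begin{equation}\label{zeta}
z'=\frac\eta\mu-2\mu sw,\qquad
\eta'=-\frac{J\eta}\mu+2(1+J)\mu sw+\frac{2\mu z}{s^2}+F,
\end{equation}
where $\mu sw=\eta/s-2\mu z/s^2$ and
\begin{displaymath}
F=J\left[s^2g-(6h-b)z-\frac{3z^2}{s^2}\right]
-\mu s^2\left[h''+\frac{2h'}s+\left(\frac{2\mu u_0'}{s-2\mu}\right)'\right].
\end{displaymath}
We have used $u_0''+2u_0'/s=h''+2h'/s$. This cancellation of the pole is what fixes the coefficient of $\ln s$.

For $4\mu\leq|s|\leq2r$, and in any norm of radius at most $2\tau$, it follows that
\begin{eqnarray}
(z+\eta)'&=&F+O\left(|\eta|/|s|+\mu|z|/|s|^2\right),\nonumber\\
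\eta'&=&-\eta/\mu+F+O\left(|\eta|/|s|+\mu|z|/|s|^2\right),\label{split}\\
g'&=&-JDz/s^2+O(\mu/|s|),\nonumber
\end{eqnarray}
with
\begin{equation}\label{Fbound}
|F|\leq C\left(|s|^2|g|+|z|+|z|^2/|s|^2+\mu+\mu^2/|s|^2\right).
\end{equation}
The last line of Eq. (\ref{split}) comes from $q'=-JDu$ and $q_0'=-Dh+O(N3^{-N})$.

\textit{Continuation toward the pole.} Let $L\geq12$ be a constant to be chosen, and let
\begin{displaymath}
\Omega=\{L\mu\leq{\rm Re}\,s\leq r,\ |{\rm Im}\,s|\leq r\}.
\end{displaymath}
We reach a point $s_1\in\Omega$ with ${\rm Im}\,s_1\geq0$ along the segment $s=s_1+\lambda e^{3\pi i/4}$, starting on the line ${\rm Im}\,s=r$ and letting $\lambda$ decrease to $0$. The arc length $\sigma$ stays below $2r$, and ${\rm d}s/{\rm d}\sigma=e^{-i\pi/4}$. The angle between $s_1$ and $e^{3\pi i/4}$ is at most $3\pi/4$, so $\ell=|s_1|+\lambda$ satisfies
\begin{displaymath}
\ell/3\leq|s|\leq\ell,\qquad L\mu\leq\ell\leq3r,\qquad{\rm d}\ell/{\rm d}\sigma=-1.
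\end{displaymath}
Also $4\mu\leq|s|\leq\sqrt2\,r$ on the segment. With $\varepsilon=\tau/(36r)$, we now put
\begin{displaymath}
E=|z+\eta|+|\eta|+\varepsilon\ell^2|g|,
\end{displaymath}
where the norms have radius $2\tau-18\varepsilon\sigma\geq\tau$. At the starting point, $y=s+O(\mu)$ lies in $\Gamma$, and Eq. (\ref{outer}) gives $E\leq C_0\mu$.

The term $Dz$ in Eq. (\ref{split}) contributes at most $18\varepsilon(|D(z+\eta)|+|D\eta|)$ to ${\rm d}E/{\rm d}\sigma$, and the decrease of the radius cancels it. Since $|z|\leq E$, Eqs. (\ref{split}) and (\ref{Fbound}) give
\begin{equation}\label{energy}
\frac{{\rm d}E}{{\rm d}\sigma}\leq\left(\frac C\ell-\frac1{\sqrt2\,\mu}\right)|\eta|
+C\left[\left(1+\frac\mu{\ell^2}\right)(E+\mu)+\frac{E^2}{\ell^2}\right].
\end{equation}
The constants $C_0$ and $C$ do not depend on $\mu$, $s_1$ or $L$. Fix them, and choose
\begin{displaymath}
M=(1+C_0)e^{2Cr+2},\qquad L=\max\{12,\ 2CM\}.
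\end{displaymath}
The first term in Eq. (\ref{energy}) is then nonpositive. As long as $1+E/\mu\leq M$, we have
\begin{displaymath}
\frac{\rm d}{{\rm d}\sigma}\ln\left(1+\frac E\mu\right)\leq C\left(1+\frac{2M\mu}{\ell^2}\right).
\end{displaymath}
Since $\int\ell^{-2}{\rm d}\sigma\leq1/(L\mu)$, this yields $1+E/\mu\leq M/e$. By continuity the bound holds on the whole segment. The solution thus reaches $s_1$, and there
\begin{equation}\label{zbound}
|z|_\tau\leq M\mu,\qquad\varepsilon|s|^2|g|_\tau\leq M\mu.
\end{equation}

Continuation along these parallel segments defines a holomorphic solution near the closed upper half of $\Omega$. The reflected segments do the same for the lower half. For $s_1=r$, both segments are mapped by $y(s)$ into the interior of $\Gamma$, where the solution is single-valued. The two solutions therefore agree near $s=r$, and hence near the whole segment $[L\mu,r]$. We obtain one holomorphic solution on $\Omega$, which satisfies Eq. (\ref{zbound}).

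\textit{The limit $\mu\to0$.} Set $\theta=0$, $S=s/\mu$, $Y=S-2\ln S$ and $f_\mu=3\mu u$. Then $y=\mu Y-2\mu\ln\mu$. By Eqs. (\ref{ode}) and (\ref{zbound}), on $\Omega/\mu$ we have
\begin{displaymath}
\left|f_\mu-\frac1S\right|\leq\frac{3M}{|S|^2}+C\mu,\qquad
f_{\mu,YY}+f_{\mu,Y}+f_\mu^2=3\mu^2(q+bu)=O(\mu),
\end{displaymath}
where $\partial_Y=(1-2/S)^{-1}\partial_S$. By Montel's theorem, a sequence of the $f_\mu$ converges locally uniformly in ${\rm Re}\,S>L$. The limit $f$ solves Eq. (\ref{inner}) and satisfies $|f-1/S|\leq3M/|S|^2$.

For ${\rm Re}\,Y>L$, the map $S\mapsto Y+2\ln S$ is a contraction of the half-plane ${\rm Re}\,S\geq L$ into its interior. Its fixed point $S(Y)$ is holomorphic in $Y$. Since $|2\ln S|\leq\frac34|S|$ there, $|S|$ and $|Y|$ are comparable and $S=Y+O(\ln|Y|)$. So $f$ satisfies Eq. (\ref{decay}) in ${\rm Re}\,Y>L$, in contradiction with subsection D. Therefore \textit{no series solution satisfies Eq. (\ref{absurd}).}

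\subsection{Exact value of the Borel radius}

Suppose that $R(x_1,t_1)>d(x_1,t_1)$. By subsection A and the lower semicontinuity of $R$, we can move $t_1$ slightly so that $\varphi(\cdot,t_1)$ has a simple zero $x_*$ with
\begin{displaymath}
R(x_1,t_1)>|x_1-x_*|+4\rho
\end{displaymath}
for some $\rho>0$. The poles are isolated. We can therefore continue the series solution into a small slit disc about $x_*$ in such a way that each point of it is reached by a pole-free path of length less than $|x_1-x_*|+2\rho$. By Eq. (\ref{lipschitz}), $R\geq2\rho$ on the slit disc, which subsection E excludes.

Hence $R\leq d$. Combining this with Eqs. (\ref{trivial}) and (\ref{lower}), and restoring $\nu$, we obtain the main result.

\textit{Let $\nu\neq0$. For every weak dispersion series solution of Eq. (\ref{kdvb}) near $(x_1,t_1)$, and every holomorphic data curve $x=X(t)$ through this point,}
\begin{equation}\label{main}
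R(x_1,t_1)=\min\left\{|\nu|\,d(x_1,t_1),\ R_c\right\}.
\end{equation}

Thus no choice of the data gives a Borel radius larger than $|\nu|d$. Every convergent choice, such as $\alpha_k=\beta_k=0$, attains this value.

Suppose now that at each point of an open subset of $\mathbb C^2$ the series converges for some $\mu\neq0$. By Baire's theorem, $|u_k|\leq C^{k+1}$ on a smaller open set, and $R=\infty$ there. Equations (\ref{dfinite}) and (\ref{main}) then force $u_{0,xx}\equiv0$. So \textit{a weak dispersion series solution with $u_{0,xx}\not\equiv0$ converges on no open subset of $\mathbb C^2$.} The condition on $u_0$ cannot be dropped, since an affine solution of the Burgers equation solves Eq. (\ref{kdvb}) for all $\mu$.

\subsection{Series reduction of the Kummer function solutions}

The first weak dispersion reduction in Ref. \cite{JYZL} is
\begin{equation}\label{kummer}
u=a+\sum_{k=0}^\infty\mu^k(2t+t_0)^{-\frac{k+1}2}P_k(\xi),\qquad
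\xi=\frac{x-6at-6at_0+x_0}{(2t+t_0)^{1/2}}.
\end{equation}
Its reduction equations can be written as
\begin{equation}\label{red3}
Q_{k,\xi}=kP_k,\qquad Q_k=P_{k-1,\xi\xi}+\nu P_{k,\xi}+3\sum_{i=0}^kP_{k-i}P_i-\xi P_k.
\end{equation}
For $k=0$ the only affine solutions are $P_0=0$ and $P_0=\xi/3$. By subsection A, every other $P_0$ has a pole. Let $d(\xi)$ be the distance from $\xi$ to the nearest one.

On the data curve $\xi=\xi_1$ we have $q_k=(2t+t_0)^{-(k+2)/2}Q_k(\xi_1)$ for $k\geq1$. Apply Eq. (\ref{main}) at the time when $2t+t_0=1$. The Borel radius of the $P_k$ at $\xi_1$ is then
\begin{equation}\label{RP}
R(\xi_1)=\min\{|\nu|d(\xi_1),R_c\},\qquad
\frac1{R_c}=\limsup_{k\to\infty}\left(\frac{|P_k(\xi_1)|+|Q_k(\xi_1)|}{k!}\right)^{1/k}.
\end{equation}

The divergence is also visible on the real axis. Let $\mathcal I$ be a compact pole-free real interval with $\xi_1$ in its interior, and suppose that $|P_k|\leq Ck!\rho^{-k}$ on $\mathcal I$. Take a smooth function $\chi$ supported in $\mathcal I$ with integral one. By Eq. (\ref{red3}),
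\begin{displaymath}
Q_k(\xi_1)=\int\chi Q_k\,{\rm d}\xi-k\int\chi(\xi)\int_{\xi_1}^\xi P_k\,{\rm d}\xi'\,{\rm d}\xi.
\end{displaymath}
Moving the derivatives in $Q_k$ onto $\chi$, we get $|Q_k(\xi_1)|\leq C(k+1)!\rho^{-k}$. Hence $R_c\geq\rho$ and $R(\xi_1)>0$, so $|P_k|\leq Ck!\rho_1^{-k}$ on a small complex disc about $\xi_1$ for some $\rho_1>0$.

On the upper and lower half-discs, the two-constants theorem gives $|P_k|\leq Ck!(\rho^\omega\rho_1^{1-\omega})^{-k}$, where $\omega$ is the harmonic measure of the real diameter. Since $\omega\to1$ at $\xi_1$, we have $R(\xi_1)\geq\rho$. Equation (\ref{RP}) now gives $\rho\leq|\nu|d(\xi_1)$. As $\xi_1$ was arbitrary,
\begin{equation}\label{real}
\limsup_{k\to\infty}\left(\frac1{k!}\max_{\mathcal I}|P_k|\right)^{1/k}\geq\frac1{|\nu|\min_{\mathcal I}d}
\end{equation}
for every choice of the integration constants. With Baire's theorem, this shows that \textit{for $\mu\neq0$ the series (\ref{kummer}) converges on no real interval of $\xi$, unless $P_0=0$ or $P_0=\xi/3$.}

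\subsection{Series reduction of Airy function and hyperbolic tangent function solutions}

The second weak dispersion reduction is $u=at+x_0/6+\sum_k\mu^kP_k(\xi)$, with $\xi=-x+3at^2+x_0t$ and
\begin{equation}\label{red4}
\nu P_{k,\xi}-3\sum_{i=0}^kP_{k-i}P_i-P_{k-1,\xi\xi}+a\delta_{k,0}\xi+A_k=0.
\end{equation}
On the curve $\xi=\xi_1$ we have $q_k=A_k$ for $k\geq1$, so Eq. (\ref{RP}) holds with $A_k$ in place of $Q_k(\xi_1)$. Integrating Eq. (\ref{red4}) against $\chi$ bounds $A_k$ as before, so Eq. (\ref{real}) holds as well. The leading term is affine only if $a=0$ and $P_0$ is constant. Therefore \textit{for $\mu\neq0$ the Airy function series and the hyperbolic tangent series converge on no real interval, whatever the constants $A_k$ and $P_k(\xi_1)$ are.}

As an example, let $\nu$ be real, $a=0$ and $A_0>0$, and consider the shock
\begin{displaymath}
P_0=-\sqrt{A_0/3}\,\tanh\left(\sqrt{3A_0}\,\xi/\nu\right).
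\end{displaymath}
Its nearest poles are $\xi=\pm i\pi\nu/(2\sqrt{3A_0})$. Keeping the end states and the center of the shock fixed means $A_k=0$ and $P_k(0)=0$ for $k\geq1$. Then $R_c=\infty$, and Eq. (\ref{RP}) gives
\begin{equation}
R(0)=\frac{\pi\nu^2}{2\sqrt{3A_0}}.
\end{equation}

\section{Conclusion and discussion}

The two expansions of the KdV-Burgers equation look alike at the formal level, but their analytic behavior is opposite. For weak dissipation, the perturbation does not raise the order of the equation. The Painlev\'e II, Painlev\'e I and elliptic function series converge to exact solutions precisely when their integration constants grow at most geometrically. The admissible range of $\nu$ depends on the compact set considered, so secular growth at large $\xi$ is not excluded.

For weak dispersion, every non-affine holomorphic solution of the Burgers equation has a complex pole, and the nearest pole limits the Borel radius as in Eq. (\ref{main}). The two free functions available at each order cannot remove this obstruction. The Kummer, Airy and hyperbolic tangent series of Ref. \cite{JYZL} are special cases. The value $|\nu|d$ is the one suggested by the factorial-over-power ansatz \cite{Dingle,CM}, which is not used in the proof.

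The divergent series remain useful. The computation leading to Eq. (\ref{residual}) applies near any point where $R>\rho$. It shows that truncation after about $\rho/|\mu|$ terms satisfies Eq. (\ref{kdvb}) there up to a residual $O(|\mu|^{-3}e^{-\rho/|\mu|})$.

Two questions are not settled here. When $u_0$ is affine, Eq. (\ref{main}) gives $R=R_c$ but does not decide whether a series with non-affine higher terms can converge. Borel summability of the divergent series would require control of $\sum u_k\zeta^k/k!$ beyond its disc of convergence.

\end{document}
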